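\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{aysep={}}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\lfdr}{\mathit{lfdr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ha}{\mathcal{H}_a}
\newcommand{\Hn}{\mathcal{H}_0}

\begin{document}

\title{\bf\large Preventing Incongruous Composite Null Discoveries Under Arbitrary Correlation Using Exponentially Tailed Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical Bayes analyses of mediation, pleiotropy, and replication rank sets of z-statistics by local false discovery rates (lfdr). The ranking is incongruous when a set that is more extreme in every coordinate receives a larger lfdr. Sun, McCaw, and Lin excluded this behavior for conditionally symmetric Gaussian mixtures with independent statistics. They obtained a tail result for two correlated statistics and left general correlation open. We treat every dimension and every nonsingular correlation matrix. For a shape-constrained class of priors with exponential tails, no incongruous result occurs below an lfdr level that can be made arbitrarily close to one. The guarantee covers pleiotropy and replication and needs no ordering of the component means. Both restrictions are necessary. Under correlation, and apart from at most one value of the global null proportion, no conditionally symmetric prior reaches level one. If the null prior has all exponential moments and the lfdr vanishes when all statistics are large, no positive level is reached. For the original finite mixtures, we extend the tail result to all dimensions under a nondegeneracy condition, show that its threshold must grow linearly in the other statistics, and give a counterexample without the condition.
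\end{abstract}

\section{Introduction}

Many genetic studies ask whether $K$ effects are all present at once. A variant may need to affect several traits, or to affect one trait in the same direction in several cohorts. The null hypothesis is then composite, and it is tested for a very large number of variants. A common strategy is to fit a two-group model to the vectors of z-statistics and to reject those with a small local false discovery rate \citep{efron,heller}.

This strategy can produce rankings that are hard to defend. One vector may be rejected while another, with the same signs and larger magnitudes, is not. \citet{sml}, hereafter SML, call such a result incongruous. They introduced the conditionally symmetric multidimensional Gaussian mixture model (csmGmm) to prevent it. Their Theorem 1 excludes incongruous results when the $K$ statistics are independent and all alternative means dominate all null means in magnitude. Their Theorem 3 is a version for replication, also under independence.

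However, statistics computed from overlapping samples are correlated. For this case, Theorem 2 of SML gives monotonicity in one statistic beyond a threshold, with the other held fixed. It assumes $K=2$, nonnegative correlation, and one mean magnitude per association pattern. SML pose larger $K$ and general correlation as an open problem.

We know of no later solution. \citet{biswas} use Gaussian mixtures to compute lfdr-values for pleiotropy with sample overlap. \citet{liulin} threshold the largest p-value, which is monotone by construction, and assume independence within a set. Monotonicity has also been imposed from outside the model, by adjusting a univariate lfdr estimate \citep{won} or by constrained optimization of a bivariate test \citep{lidong}. Our question is when the exact posterior probability is itself monotone.

We make three contributions. First, we give a class of priors that prevents incongruous discoveries for every $K$ and every correlation matrix, up to any prescribed lfdr level below one (Theorem~\ref{t:main} and Corollary~\ref{c:level}). Its main ingredient is a Laplace slab. Such slabs are standard in univariate empirical Bayes, where a bounded logarithmic derivative is also the useful property \citep{js,cr}. Second, we settle the question of SML for their finite mixtures (Theorem~\ref{t:finite}). Third, we show that the level cannot be raised to one and that the exponential tails cannot be made lighter (Theorem~\ref{t:nec}).

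Section~\ref{s:model} describes the setting. Section~\ref{s:pos} presents the model and its guarantees, and Section~\ref{s:neg} shows why it takes this form. Section~\ref{s:ex} gives a numerical example, and Section~\ref{s:disc} is a discussion. All proofs are in the Supplementary Material below.

\section{Two-Group Model for Correlated Sets}\label{s:model}

Let $K\ge2$, and let one set of statistics satisfy $Z\mid\theta\sim MVN(\theta,\Sigma)$. Here $\Sigma$ is a positive definite correlation matrix with inverse $\Omega$. We write $\phi_\Sigma$ for the $MVN(0,\Sigma)$ density and $\phi$ for the standard normal density.

The association configuration is $\sign(\theta)\in\{-1,0,1\}^K$. The alternative space is a nonempty set $\Ha\subseteq\{-1,1\}^K$, and the null space $\Hn$ consists of all other configurations. Mediation and pleiotropy use $\Ha=\{-1,1\}^K$, while replication uses $\Ha=\{\pm(1,\dots,1)\}$. Split the prior of $\theta$ into nonzero null and alternative parts, $G=G_0+G_1$, and put
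\[
f_j(z)=\int\phi_\Sigma(z-\theta)\,G_j(d\theta),\qquad R=\frac{f_1}{f_0},\qquad \lfdr=\frac1{1+R}.
\]
Rescaling $G$ does not change the lfdr, so we require only that $G$ be finite.

A prior is \emph{conditionally symmetric} if $G_0$ and $G_1$ are invariant under changing the sign of any one coordinate. By a \emph{finite csmGmm} we mean a conditionally symmetric prior with finitely many atoms that obeys the ordering constraint of SML:
\begin{equation}\label{e:order}
|\nu_k|\le|\mu_k|\quad\text{for every null atom $\nu$, alternative atom $\mu$, and index $k$.}
\end{equation}

\begin{definition}
Write $z\preceq z'$ if $z_kz_k'\ge0$ and $|z_k|\le|z'_k|$ for all $k$. A model is \emph{congruous below level} $\tau\in(0,1]$ if
\[
z\preceq z'\ \text{ and }\ \lfdr(z)<\tau\quad\Longrightarrow\quad\lfdr(z')\le\lfdr(z).
\]
It is \emph{tail consistent} if $\lfdr(z)\to0$ as $\min_k|z_k|\to\infty$.
\end{definition}

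Since the lfdr is continuous and less than one, level $\tau=1$ is the conclusion of Theorem 1 of SML. A level $\tau<1$ protects every analysis whose lfdr cutoff is below $\tau$. Any set more extreme than a discovery is then also a discovery, with an lfdr-value that is no larger.

\section{Exponentially Tailed Model and Its Guarantees}\label{s:pos}

\subsection{The Model}

Fix rates $a_1,\dots,a_K>0$ and let $\ell(\theta)=\exp(-\sum_ka_k|\theta_k|)$. For a configuration $h$, let $d_h\theta$ be Lebesgue measure in the nonzero coordinates on the face $\{\sign(\theta)=h\}$. For $h=0$ it is a unit point mass. We consider the priors
\begin{equation}\label{e:model}
G_0=G_c+\sum_{h\in\Hn}w_h(\theta)\ell(\theta)\,d_h\theta,\qquad
G_1=\sum_{h\in\Ha}w_h(\theta)\ell(\theta)\,d_h\theta,
\end{equation}
with nonnegative measurable functions $w_h$, subject to three conditions.
\begin{enumerate}
\item[(C1)] $G_c$ is a finite measure with bounded support, carried by the null configurations.
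\item[(C2)] For $h\in\Hn$, $w_h$ is bounded and non-increasing in each $|\theta_k|$. If $h$ has exactly one zero, $w_h$ is also bounded away from zero.
\item[(C3)] For $h\in\Ha$, $w_h$ is non-decreasing in each $|\theta_k|$, and
\[
\eta:=\max_{h\in\Ha}\,\sup_\theta\, w_h(\theta)\exp\Big(-\min_k\theta_k^2/4\Big)<\infty.
\]
\end{enumerate}
Constant $w_h$ give spike-and-Laplace-slab priors, with arbitrary weights on the configurations so long as those with one zero have positive weight. Neither sign symmetry nor \eqref{e:order} is required.

Any finite Gaussian location mixture is a limit of such models. Keep its null atoms as $G_c$, and add a Laplace component of small weight on each hyperplane $\{\theta_k=0\}$. Replace an alternative atom with signs $h$, magnitudes $\mu_{m,k}>0$, and weight $\pi_{h,m}$ by the law of
\begin{equation}\label{e:jitter}
\theta_k=h_k(\mu_{m,k}+X_k/a_k),\qquad X_1,\dots,X_K\text{ independent standard exponential}.
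\end{equation}
Then $w_h=\sum_m\pi_{h,m}\prod_ka_ke^{a_k\mu_{m,k}}1\{|\theta_k|\ge\mu_{m,k}\}$, so (C3) holds with
\begin{equation}\label{e:eta}
\eta\le\sum_{h,m}\pi_{h,m}\Big(\prod_ka_k\Big)\exp\Big(\sum_ka_k\mu_{m,k}-\min_k\mu_{m,k}^2/4\Big).
\end{equation}
The original prior is recovered as the added weights tend to zero and the rates tend to infinity.

\subsection{Arbitrary Correlation Within Sets}

\begin{theorem}\label{t:main}
Suppose that the prior has the form \eqref{e:model} and satisfies (C1)--(C3), for any $K\ge2$, $\Sigma$, and $\Ha$. There are finite constants $c$ and $C$, depending only on $\Sigma$, the rates, and the null part of the prior, with the following properties.
\begin{enumerate}
\item[(a)] The model is congruous below level $\tau=1/(1+C\eta)$.
\item[(b)] If $h\in\Ha$ and $w_h\not\equiv0$, then $\lfdr(z)\to0$ as $\min_k|z_k|\to\infty$ with $\sign(z)=h$.
\item[(c)] Suppose also that $G_1$ has a positive density $g_1$ with $|\log g_1(\theta)-\log g_1(\theta')|\le\sum_ka_k|\theta_k-\theta_k'|$. Then, for every $k$, the lfdr is strictly decreasing in $|z_k|$ on $\{|z_k|\ge c\}$, whatever the values of the other statistics.
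\end{enumerate}
The null part enters the constants only through bounds on the mass and support of $G_c$ and the bounds in (C2).
\end{theorem}

Part (a) is a guarantee on entire rejection regions, and part (b) shows that these regions are not empty. Part (c) applies, for example, to a Laplace alternative. It gives the tail statement of SML in all dimensions, with one threshold for all values of the other statistics.

The constant $C$ does not depend on the alternative. Multiplying $G_1$ by a constant multiplies $\eta$ by that constant, and the bound \eqref{e:eta} vanishes as the magnitudes are scaled up. We therefore obtain every level below one.

\begin{corollary}\label{c:level}
Fix $\Sigma$, $\Ha$, a null prior satisfying (C1)--(C2), and any $\tau<1$. The model is congruous below $\tau$ in each of the following cases.
\begin{enumerate}
\item[(i)] The alternative has any fixed shape satisfying (C3), and its proportion is sufficiently small.
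\item[(ii)] The alternative is \eqref{e:jitter} with any fixed weights and with magnitudes $t\mu_{m,k}$, where $t$ is sufficiently large.
\end{enumerate}
\end{corollary}

For replication, the components with discordant signs are simply placed in $G_0$. Theorem~\ref{t:main} then allows overlapping cohorts and any number of alternative components. Theorem 3 of SML requires independence and a single alternative magnitude vector.

\subsection{Independent Statistics}

Level one is available when $\Sigma=I$. The next statement is a direct application of the four functions inequality of \citet{kr}. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

\begin{proposition}\label{p:ind}
Let $\Sigma=I$ and let the prior be conditionally symmetric. Suppose that $(|\theta_1|,\dots,|\theta_K|)$ has densities $p_0$ and $p_1$ under $G_0$ and $G_1$, relative to one product of $\sigma$-finite measures. If
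\[
p_1(x)p_0(y)\le p_1(x\vee y)p_0(x\wedge y)\quad\text{for all }x,y,
\]
then the model is congruous below level one.
\end{proposition}

Under \eqref{e:order}, the left side is positive only when $y\le x$, and then equality holds. Thus Theorem 1 of SML is a special case. The condition also holds for the conditionally symmetric members of \eqref{e:model} with $G_c=0$. This follows from (C2), (C3), and the identity $\ell(x)\ell(y)=\ell(x\vee y)\ell(x\wedge y)$.

\section{Limits on Congruity Under Correlation}\label{s:neg}

In this section $\Ha=\{-1,1\}^K$.

\subsection{Finite Mixtures}

We first keep the prior of SML and change only the covariance matrix.

\begin{theorem}\label{t:finite}
Consider a finite csmGmm with any $K$, any $\Sigma$, and any number of components. Fix $k$ and suppose that
\begin{equation}\label{e:nondeg}
\Omega_{kl}\ne0\text{ for all }l,\quad\text{or}\quad\text{the inequalities \eqref{e:order} are all strict for the index }k.
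\end{equation}
\begin{enumerate}
\item[(a)] For some constant $C$, the lfdr is strictly decreasing in $|z_k|$ on the set
\[
|z_k|\ge C\Big(1+\max_{l\ne k}|z_l|\Big).
\]
\item[(b)] Suppose that $\Sigma_{kl}\ne0$ for some $l\neq k$. Then there is a vector $z^\circ$, with no zero coordinate and $z^\circ_k>0$, such that $\lfdr(tz^\circ)\to0$ as $t\to\infty$ while $(\partial\,\lfdr/\partial z_k)(tz^\circ)>0$ for all large $t$.
\end{enumerate}
Without \eqref{e:nondeg}, there is an example with $K=3$ in which the lfdr is strictly increasing in $z_1$ for all large $z_1$, with $z_2$ and $z_3$ fixed.
\end{theorem}

Condition \eqref{e:nondeg} is automatic for two statistics with nonzero correlation. Part (a) therefore extends Theorem 2 of SML to all dimensions, to correlations of either sign, and to several components per pattern.

Part (b) shows that the linear growth of the threshold is optimal. In particular, the thresholds in Theorem 2 of SML must depend on the statistic held fixed. It also shows that these models are not congruous below any positive level, for any choice of positive weights.

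\subsection{General Conditionally Symmetric Priors}

One might hope that a different prior reaches level one, or that Gaussian slabs could replace the Laplace slabs. The next theorem excludes both possibilities, without any parametric assumption.

\begin{theorem}\label{t:nec}
Suppose that $\Sigma_{ik}\ne0$ for some $i\ne k$. Fix conditionally symmetric null and alternative measures $G_*$ and $G_1$, and let $G_0=G_*+\pi_0\delta_0$. For all $\pi_0\ge0$ with at most one exception, congruity below a level $\tau>0$ has the following consequences.
\begin{enumerate}
\item[(a)] We have $\lfdr(z)\ge\tau$ whenever $z_i=0$. In particular, $\tau<1$.
\item[(b)] If $\int e^{t\|\theta\|}G_0(d\theta)<\infty$ for every $t$, then the model is not tail consistent.
\end{enumerate}
\end{theorem}

The global null proportion is estimated in practice, so a useful guarantee must hold for more than one value of $\pi_0$. For such guarantees, level one is attainable by a conditionally symmetric model exactly when $\Sigma=I$. For $\Sigma\neq I$, every smaller level is attainable by a tail consistent model. Exponential null tails of any rate suffice for this, while null tails with all exponential moments never do.

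\section{Numerical Example}\label{s:ex}

The constants in Theorem~\ref{t:main} can be moderate. Take $K=2$ and correlation $0.3$. Give probability $0.9588$ to the global null, $0.02$ to each of the two single-effect patterns, and $0.0012$ to the alternative. These proportions are modeled on the simulations of SML. Let the nonzero effects be independent Laplace variables with mean absolute value $3$.

\begin{proposition}\label{p:ex}
In this model the lfdr is strictly decreasing in $|z_k|$ whenever $|z_k|\ge1.5$, and the model is congruous below level $0.92$.
\end{proposition}

By contrast, Theorem~\ref{t:finite} shows that every finite csmGmm with this correlation has incongruous pairs with arbitrarily small lfdr-values.

\section{Discussion}\label{s:disc}

Under correlation, congruity is governed by the tails of the prior. A null with point-mass or Gaussian effects lets a large statistic distort the evidence in the other coordinates without limit. A Laplace slab bounds this distortion, and the Gaussian decay in a null coordinate then dominates it.

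Our guarantees are deterministic properties of the lfdr function. They apply to any fitted member of \eqref{e:model}, however it was estimated and whatever the dependence across sets. They do not assert that a misspecified fit controls the false discovery rate.

Two points remain open. We have not optimized the constant $C$ in Theorem~\ref{t:main}, and the guaranteed level may be small when the hyperplane components have very little weight. We also do not know whether the exceptional value in Theorem~\ref{t:nec} can be positive. Theorem~\ref{t:finite} excludes an exception for finite csmGmms satisfying \eqref{e:nondeg} at a correlated coordinate.

\begin{center}
{\bf SUPPLEMENTARY MATERIAL}
\end{center}

\subsection*{S1. Proof of Theorem~\ref{t:main}}

Throughout, $C$ denotes constants with the dependence stated in the theorem. Its value may change from line to line.

\paragraph{Notation.}
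Fix $k$, and write $\theta_k=s$ and $\theta_{-k}=u$. Put
\[
v=\Sigma_{-k,k},\qquad\Gamma=\Sigma_{-k,-k}-vv^T,\qquad y=z_{-k}-vz_k,\qquad\xi=y+vs-u,
\]
and let $D=\partial/\partial z_k+a_k$. Conditioning on the $k$th error gives
\begin{equation}\label{e:factor}
\begin{split}
\phi_\Sigma(z-\theta)&=\phi(z_k-s)\phi_\Gamma(\xi),\\
D\phi_\Sigma(z-\theta)&=(a_k-z_k+s+v^T\Gamma^{-1}\xi)\,\phi_\Sigma(z-\theta).
\end{split}
\end{equation}
For vectors of length $K-1$, let $\ell$ denote the same exponential without its $k$th factor. We compare all terms with
\[
P=\phi(z_k)\ell(y).
\]

Let $A=\|(a_1,\dots,a_K)\|$ and $b=A\|v\|$. Then $\ell(u)\le\ell(y)e^{A\|\xi\|+b|s|}$. Moreover, $(1+\|\xi\|)e^{A\|\xi\|}\phi_\Gamma(\xi)\le Ce^{-\|\xi\|}$. Hence, for every coordinate subspace $V\subseteq\mathbb R^{K-1}$, including $\{0\}$ with its unit mass,
\begin{equation}\label{e:upper}
\int_V(1+\|\xi\|)\phi_\Gamma(\xi)\ell(u)\,du\le C\ell(y)e^{b|s|}.
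\end{equation}

Let $f_h$ be the contribution of the term $w_h\ell\,d_h\theta$ to the marginal density. The faces whose only zero is in position $k$ cover the hyperplane $\{s=0\}$ up to a null set. Integrating over $\|u-y\|\le1$ and using (C2), we find
\begin{equation}\label{e:lower}
f_0(z)\ge\sum_{h:\ h_k=0}f_h(z)\ge P/C\qquad\text{for all }z.
\end{equation}

\paragraph{Step 1: derivative bounds.}
We show that there is a constant $c$ such that
\begin{equation}\label{e:key}
Df_0\le-P\quad\text{and}\quad Df_1\ge-C\eta P\qquad\text{whenever }z_k\ge c.
\end{equation}
Let $G_c$ be supported in $\|\theta\|\le B$, and assume $z_k\ge\max\{1,2(a_k+B)\}$. There are four kinds of terms.

\emph{Faces with $h_k=0$.} These are null faces. By \eqref{e:factor} and \eqref{e:upper}, $Df_h\le(a_k-z_k)f_h+CP$. By \eqref{e:lower}, their total contribution is at most $\{C-(z_k-a_k)/C\}P$.

\emph{Faces with $h_k=-1$.} Here $w_h\le Me^{s^2/4}$, with $M=\sup w_h$ for a null face and $M=\eta$ for an alternative face. For $s=-x<0$ we have $\phi(z_k-s)=\phi(z_k)e^{-z_kx-x^2/2}$. Thus \eqref{e:factor} and \eqref{e:upper} give
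\[
|Df_h|\le CMP\int_0^\infty(z_k+x)e^{-z_kx-x^2/4+bx}\,dx\le CMP\int_0^\infty z_ke^{-z_kx}\,dx=CMP.
\]

\emph{Faces with $h_k=1$.} Fix $u$ and put $\psi(s)=e^{-a_ks}\phi_\Sigma(z-\theta)$. Then $e^{-a_ks}D\phi_\Sigma(z-\theta)=-\psi'(s)$. Stieltjes integration by parts yields
\[
\int_0^\infty w_h(s,u)e^{-a_ks}D\phi_\Sigma(z-\theta)\,ds=w_h(0+,u)\psi(0)+\int_{(0,\infty)}\psi(s)\,w_h(ds,u).
\]
There is no boundary term at infinity, because $w_h\le Me^{s^2/4}$. For an alternative face the right side is nonnegative by (C3), so $Df_h\ge0$. For a null face it is at most $(\sup w_h)\psi(0)$ by (C2). Integrating against $\ell(u)$ and using \eqref{e:upper} gives $Df_h\le CP$.

\emph{The measure $G_c$.} If $\|\theta\|\le B$, then $a_k-z_k+s\le-z_k/2$. Hence $D\phi_\Sigma(z-\theta)$ can be positive only if $v^T\Gamma^{-1}\xi>z_k/2$, which forces $z_k\le C\|\xi\|$. In that case $\phi(z_k-s)\le\phi(z_k)e^{Bz_k}$ gives
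\[
D\phi_\Sigma(z-\theta)\le C\phi(z_k)\|\xi\|e^{C\|\xi\|}\phi_\Gamma(\xi)\le C\phi(z_k)e^{-A\|\xi\|}\le CP.
\]
The last inequality uses $\|y\|\le\|\xi\|+C$. So $G_c$ contributes at most $CP$.

Adding these bounds gives $Df_1\ge-C\eta P$ and $Df_0\le\{C-(z_k-a_k)/C\}P$. This proves \eqref{e:key}.

\paragraph{Step 2: monotonicity away from the hyperplanes.}
The terms involving $a_k$ cancel in $Df_1-R\,Df_0$. Therefore, for $z_k\ge c$,
\begin{equation}\label{e:dR}
\frac{\partial R}{\partial z_k}=\frac{Df_1-R\,Df_0}{f_0}\ge\frac{(R-C\eta)P}{f_0}.
\end{equation}
Changing the signs of $z_k$ and $\theta_k$ produces another model satisfying (C1)--(C3). After enlarging $c$ and $C$, we conclude for every $k$ that
\begin{equation}\label{e:sgn}
\sign(z_k)\,\partial R/\partial z_k>0\qquad\text{if }|z_k|\ge c\text{ and }R(z)>C\eta.
\end{equation}

\paragraph{Step 3: the odds near the hyperplanes.}
If $|z_k|\le c$, then (C3) and \eqref{e:upper} give
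\[
f_1(z)\le C\eta\,\ell(y)\int\phi(z_k-s)e^{s^2/4+b|s|}\,ds\le C\eta\,\ell(y).
\]
By \eqref{e:lower}, $f_0(z)\ge\phi(c)\ell(y)/C$. Hence $R(z)\le C\eta$ whenever $\min_k|z_k|\le c$.

\paragraph{Step 4: conclusions.}
Take one constant $C$ that works in Steps 2 and 3. Suppose that $z\preceq z'$ and $\lfdr(z)<1/(1+C\eta)$, that is, $R(z)>C\eta$. By Step 3, every $|z_k|$ exceeds $c$. Along the segment from $z$ to $z'$, each coordinate keeps its sign and does not decrease in magnitude. By \eqref{e:sgn}, the derivative of $R$ along the segment is nonnegative as long as $R>C\eta$. So $R$ never falls to $C\eta$ on the segment, and $R(z')\ge R(z)$. This proves (a).

For (b), monotonicity shows that $w_h$ is bounded away from zero once all $|\theta_k|$ are large. Integrating over a unit ball about $z$ shows that $f_1(z)/\ell(z)$ is bounded away from zero in the stated limit. On any null face there is an index $k$ for which $\theta_kz_k\le0$, and then $\phi(z_k-s)\le\phi(z_k)e^{-s^2/2}$. By \eqref{e:upper}, that face contributes at most
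\[
C\phi(z_k)\ell(y)\le C\phi(z_k)e^{C|z_k|}\ell(z)=o\{\ell(z)\}.
\]
The contribution of $G_c$ is at most $Ce^{-\|z\|^2/C}=o\{\ell(z)\}$. Thus $R\to\infty$.

For (c), let $e_k$ be the $k$th unit vector. The Lipschitz condition gives $f_1(z+te_k)\ge e^{-a_kt}f_1(z)$ for $t\ge0$, so $Df_1\ge0$. The identity in \eqref{e:dR} and the first bound in \eqref{e:key} now give $\partial R/\partial z_k>0$ for $z_k\ge c$. Reflection handles $z_k\le-c$. \qed

\subsection*{S2. Proof of Proposition~\ref{p:ind}}

We use Theorem 2.1 of \citet{kr}. It states that if nonnegative functions on a product of totally ordered spaces satisfy $F_1(x)F_2(y)\le F_3(x\vee y)F_4(x\wedge y)$ for all $x,y$, then $\int F_1\int F_2\le\int F_3\int F_4$ for any product of $\sigma$-finite measures.

By symmetry it suffices to consider $0\le z\le z'$. We have $f_j(z)=\int\kappa(z,x)p_j(x)$, where $\kappa(z,x)=\prod_k\phi(z_k)e^{-x_k^2/2}\cosh(z_kx_k)$. The mixed second derivative of $\log\cosh(z_kx_k)$ is nonnegative for $z_k,x_k\ge0$. Hence
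\[
\kappa(z,x)\kappa(z',y)\le\kappa(z',x\vee y)\kappa(z,x\wedge y).
\]
Multiplying by the assumed inequality and applying the cited theorem gives $f_1(z)f_0(z')\le f_1(z')f_0(z)$. \qed

\subsection*{S3. Proof of Theorem~\ref{t:finite}}

Let $E_0$ and $E_1$ be posterior expectations given $z$ within the null and the alternative. The posterior weight of an atom is proportional to $c_\theta e^{\theta^T\Omega z}$, where $c_\theta>0$ does not depend on $z$. Thus
\begin{equation}\label{e:score}
\partial\log R/\partial z_k=E_1(\Omega\theta)_k-E_0(\Omega\theta)_k.
\end{equation}
Every null atom has a zero coordinate, and no alternative atom has one. So \eqref{e:order} and \eqref{e:nondeg} give a $\delta>0$ such that, for all null atoms $\nu$ and alternative atoms $\mu$,
\begin{equation}\label{e:gap}
\sum_l|\Omega_{kl}|(|\mu_l|-|\nu_l|)\ge\delta.
\end{equation}

\paragraph{Part (a).}
Let $\alpha$ be the largest value of $(\Omega\mu)_k$ over alternative atoms. By sign symmetry, $\alpha=\max_\mu\sum_l|\Omega_{kl}||\mu_l|$, so $E_0(\Omega\theta)_k\le\alpha-\delta$. For $z_k>0$, the alternative atoms with $(\Omega\mu)_k<\alpha$ have total posterior weight at most $\exp\{-\delta'z_k+C'(1+\max_{l\ne k}|z_l|)\}$, for some constants $\delta',C'>0$. Hence $E_1(\Omega\theta)_k\ge\alpha-\delta/2$ on the stated set when $C$ is large, and \eqref{e:score} is positive. The case $z_k<0$ follows from $R(-z)=R(z)$.

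\paragraph{Part (b).}
Since $Z_k$ is correlated with another coordinate, $\Omega_{kk}>1$. As $\sum_l\Omega_{kl}\Sigma_{kl}=1$, it follows that
\begin{equation}\label{e:neg}
\Omega_{kl}\Sigma_{kl}<0\quad\text{for some }l\ne k.
\end{equation}
Consider vectors $\omega$ with no zero coordinate such that $\Omega_{kj}\omega_j\le0$ for all $j$ and $(\Sigma\omega)_k>0$. They form an open set. It is nonempty, since we may take $|\omega_l|$ large for an index $l$ in \eqref{e:neg}. Choose $\omega$ in this set so that $z^\circ=\Sigma\omega$ has no zero coordinate.

At $z=tz^\circ$, as $t\to\infty$, each of the two posteriors concentrates on its atoms that maximize $\theta^T\omega$. By sign symmetry these atoms have $\theta_j\omega_j\ge0$ for all $j$. They therefore satisfy $(\Omega\theta)_k=-\sum_j|\Omega_{kj}||\theta_j|$. By \eqref{e:gap}, the upper limit of \eqref{e:score} is at most $-\delta$. Also, by \eqref{e:order}, the maximum of $\theta^T\omega$ is strictly larger over the alternative than over the null. Thus $R(tz^\circ)\to\infty$.

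\paragraph{The example.}
Let $\Sigma_{kl}=2^{-|k-l|}$, so that
\[
\Omega=\frac13\begin{pmatrix}4&-2&0\\-2&5&-2\\0&-2&4\end{pmatrix}.
\]
Take the alternative atoms $(\pm1,\pm1,\pm1)$ and the null atoms $(\pm1,\pm1,0)$. Every other null pattern may also be included, with magnitudes at most $1/4$.

At $z=(t,0,1)$, an atom contributes a positive multiple of $e^{t(4\theta_1-2\theta_2)/3}$ to $f_j/\phi_\Sigma$. For $\theta_1,\theta_2\in\{-1,1\}$, the two atoms $(\theta_1,\theta_2,\pm1)$ together contribute $\gamma\cosh(4/3+2\theta_2/3)$ times as much as $(\theta_1,\theta_2,0)$, with $\gamma>0$ constant. Hence, for some $n_1,n_2>0$,
\begin{align*}
f_0/\phi_\Sigma&=n_1e^{2t}+n_2e^{2t/3}+O(e^{t/2}),\\
f_1/\phi_\Sigma&=\gamma\{n_1\cosh(2/3)e^{2t}+n_2\cosh(2)e^{2t/3}\}+O(1).
\end{align*}
Since $\cosh(2)>\cosh(2/3)$, $R$ tends to $\gamma\cosh(2/3)$ strictly from above. The numerator of $dR/dt$ is a finite sum of exponentials, so it eventually has constant sign. That sign must be negative. \qed

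\subsection*{S4. Proof of Theorem~\ref{t:nec}}

Put $v=\Sigma_{-i,i}$ and $\Gamma=\Sigma_{-i,-i}-vv^T$, keeping the original labels of the coordinates. Write $\partial_i=\partial/\partial z_i$. Call $\pi_0$ \emph{exceptional} if
\begin{equation}\label{e:bc}
f_0\,\partial_if_1-f_1\,\partial_if_0=0\quad\text{on the whole hyperplane }z_i=0.
\end{equation}

\paragraph{Step 1: at most one value is exceptional.}
Suppose that two values are exceptional. Subtracting the two identities \eqref{e:bc} gives $\partial_i(f_1/\phi_\Sigma)=0$ on the hyperplane. Define
\[
x=\theta_{-i}-v\theta_i,\qquad\Lambda(d\theta)=\phi(\theta_i)G_1(d\theta).
\]
The measure $\Lambda$ is invariant under sign changes, and $(\Omega\theta)_i=\theta_i-v^T\Gamma^{-1}x$. The vanishing derivative means that
\[
\int(\Omega\theta)_i\,\phi_\Gamma(z_{-i}-x)\,d\Lambda=0\quad\text{for all }z_{-i}.
\]
Thus the image under $x$ of the finite signed measure $(\Omega\theta)_i\phi_\Gamma(x)\,d\Lambda$ has Laplace transform zero, and so it vanishes. It follows that
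\begin{equation}\label{e:orth}
\int(\Omega\theta)_i\,\psi(x)\,d\Lambda=0
\end{equation}
for every bounded measurable $\psi$ with bounded support.

Take $\psi(x)=\sign(v^T\Gamma^{-1}x)1\{\|x\|\le n\}$ and let $n\to\infty$. This gives $\int|v^T\Gamma^{-1}x|\,d\Lambda\le\int|\theta_i|\,d\Lambda<\infty$. So $(\Omega\theta)_i$ is integrable, and \eqref{e:orth} extends to all bounded $\psi$. By sign invariance, each term $\Omega_{il}\theta_l$ is integrable as well.

As in \eqref{e:neg}, choose $l\ne i$ with $v_l\Omega_{il}<0$, and take $\psi(x)=\sign(x_l)$. The coordinates of $\theta$ other than $i$ and $l$ contribute zero to \eqref{e:orth}, by sign invariance. Multiplying what remains by $-v_l$ gives
\[
\Omega_{ii}J_1-v_l\Omega_{il}J_2=0,\qquad
J_1=\int(-v_l\theta_i)\sign(x_l)\,d\Lambda,\quad J_2=\int\theta_l\sign(x_l)\,d\Lambda.
\]
For real $p$ and $q$, we have $p\{\sign(q+p)-\sign(q-p)\}\ge0$. Averaging over the sign of $\theta_i$ therefore gives $J_1\ge0$, and averaging over the sign of $\theta_l$ gives $J_2\ge0$. Both coefficients are positive, so $J_1=J_2=0$.

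However, $J_1+J_2=\int|x_l|\,d\Lambda>0$. Indeed, $\theta_l\ne0$ under $G_1$, so $x_l$ cannot vanish for both signs of $\theta_i$. This is a contradiction.

\paragraph{Step 2: part (a).}
Suppose that $\lfdr<\tau$ somewhere on the hyperplane. Then this holds on a relatively open subset. For $z$ in that subset, $z\preceq z+te_i$ for all real $t$. Congruity implies that $t=0$ minimizes $R(z+te_i)$, so $\partial_iR(z)=0$. Gaussian convolutions of finite measures are real analytic. Hence \eqref{e:bc} holds on the whole hyperplane, and $\pi_0$ is exceptional. This proves (a), including $\tau<1$, because $\lfdr<1$ everywhere.

\paragraph{Step 3: a reflection identity.}
For (b), let $r=(1-\tau)/\tau$. By (a), $f_1\le rf_0$ on $\{z_i=0\}$. We will show that
\begin{equation}\label{e:goal}
\inf\Big\{R(z):\min_l|z_l|\ge L\Big\}\le4^{K-2}r\qquad\text{for every }L>0,
\end{equation}
which rules out tail consistency.

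For $d\in\mathbb R$ and $\lambda\in\mathbb R^{K-1}$, define
\[
F_j(d,\lambda)=\int\phi(d-\theta_i)e^{\lambda^T\theta_{-i}}\,G_j(d\theta).
\]
This function is even in $d$ and in each coordinate of $\lambda$, and $F_0$ is finite. Completing the square gives
\begin{equation}\label{e:tilt}
\int_{z_i=t}e^{\lambda^Tz_{-i}}f_j(z)\,dz_{-i}=e^{\lambda^T\Sigma_{-i,-i}\lambda/2}\,F_j(t-v^T\lambda,\lambda).
\end{equation}

Let $I=\{1,\dots,K\}\setminus\{i,k\}$, which may be empty. Fix $L$ and let $T$ be large. Set $\lambda_k=T$, $\lambda_l=L$ for $l\in I$, and $d=v^T\lambda$. Taking $t=0$ in \eqref{e:tilt} gives $F_1(d,\lambda)\le rF_0(d,\lambda)$.

For $s\in\{-1,1\}^I$, obtain $\lambda^s$ from $\lambda$ by replacing $\lambda_l$ with $s_lL$, and put $t^s=d+v^T\lambda^s$. Let $Q_s$ be the probability law on $\{z_i=t^s\}$ with density proportional to $\exp(z_{-i}^T\lambda^s)f_0(z)$. By \eqref{e:tilt} and evenness,
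\begin{equation}\label{e:avg}
\int R\,dQ_s=F_1(d,\lambda)/F_0(d,\lambda)\le r\qquad\text{for every }s.
\end{equation}
It remains to show that these laws put enough mass where all coordinates are large.

\paragraph{Step 4: the coordinates $i$ and $k$.}
Since $v_k\ne0$, the value $t^s=2v_kT+O(L)$ exceeds $L$ in magnitude for large $T$. Next, sign symmetry and $\cosh\ge1$ give $F_0(d,\lambda)\ge\phi(d)\int e^{-\theta_i^2/2}\,dG_0$. So the normalizing constant of $Q_s$ is at least $\exp\{(1-v_k^2)T^2/2-O(T)\}$.

The unnormalized mass of $\{z_k\le L\}$ is at most $e^{TL}$ times the integral \eqref{e:tilt}, taken with $j=0$, $t=t^s$, and the vector $\lambda^s$ with its coordinate $k$ set to zero. That integral is bounded uniformly in $T$. Since $|v_k|<1$, we get $Q_s(z_k\le L)\to0$ as $T\to\infty$.

\paragraph{Step 5: the remaining coordinates.}
We couple the laws $Q_s$. Draw $\theta$ from the law proportional to $\phi(d-\theta_i)e^{\lambda^T\theta_{-i}}G_0(d\theta)$, and independently draw $\xi\sim MVN(0,\Gamma)$. Let $\theta^s$ have $s_l\theta_l$ in place of $\theta_l$ for $l\in I$. The calculation behind \eqref{e:tilt} shows that
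\[
z^s_{-i}=\theta^s_{-i}+v(d-\theta_i)+\Sigma_{-i,-i}\lambda^s+\xi
\]
has law $Q_s$. In particular, for $l\in I$,
\[
z^s_l=s_l(\theta_l+L)+B_l+L\sum_{j\in I\setminus\{l\}}\Sigma_{lj}s_j,\qquad B_l=v_l(d-\theta_i)+\Sigma_{lk}T+\xi_l.
\]

We now use the sign-selection argument of \citet{bang}. Given $\theta$ and $\xi$, choose $s$ to maximize
\[
\sum_{l\in I}s_lB_l+\frac L2\sum_{l,j\in I,\ l\ne j}\Sigma_{lj}s_ls_j.
\]
Flipping one sign cannot increase this expression. Hence $s_l(B_l+L\sum_{j\in I\setminus\{l\}}\Sigma_{lj}s_j)\ge0$, and so $s_lz^s_l\ge\theta_l+L$ for all $l\in I$.

Given the magnitudes of $\theta$, its signs are independent. Each $\theta_l$ with $l\in I$ is nonnegative with conditional probability at least $1/2$. Therefore
\[
\sum_sQ_s(|z_l|\ge L\text{ for all }l\in I)\ge2^{-|I|}.
\]
With Step 4, this gives $\sum_sQ_s(\min_l|z_l|\ge L)\ge2^{-|I|}-o(1)$ as $T\to\infty$. By \eqref{e:avg}, $\sum_s\int R\,dQ_s\le2^{|I|}r$. Since $|I|=K-2$, inequality \eqref{e:goal} follows. \qed

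\subsection*{S5. Proof of Proposition~\ref{p:ex}}

Put $\rho=0.3$, $\sigma^2=0.91$, $a=1/3$, and $p(s)=e^{-|s|/3}/6$. Let $n$ be the $N(0,\sigma^2)$ density and let $m=p*n$. The function $\log m$ is $a$-Lipschitz. Jensen's inequality gives $m(y)\ge\frac16\exp\{-(|y|+\sigma\sqrt{2/\pi})/3\}$, so
\[
n(y)/m(y)\le3.24\exp(-y^2/1.82+|y|/3)\le3.41.
\]
Let $y=z_2-\rho z_1$, $D=\partial/\partial z_1+a$, and $P=\phi(z_1)m(y)$. For $z_1\ge1.5$ we bound the three null densities.
\begin{itemize}
\item The pattern with only $\theta_1=0$ has density $P$, and $DP\le(a+a\rho-z_1)P\le-1.066P$.
\item For the pattern with only $\theta_2=0$, applying $D$ gives
\[
a^2\int_{-\infty}^0e^{as}\phi(z_1-s)n(y+\rho s)\,ds\le3.41a^2P/z_1\le0.253P.
\]
\item For the global null, applying $D$ gives $(a-z_1+\rho y/\sigma^2)\phi(z_1)n(y)$. This is negative for $y\le3.5$. For $y=3.5+x$ with $x\ge0$, it is at most $0.33x\cdot3.24e^{-5.56-3.5x}P\le0.00044P$.
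\end{itemize}
Thus $Df_0\le\{0.02(0.253-1.066)+0.00044\}P<0$. Also $Df_1\ge0$, as in Theorem~\ref{t:main}(c). Hence $\partial R/\partial z_1>0$ for $z_1\ge1.5$.

The alternative density is $\int p(s)\phi(z_1-s)m(y+\rho s)\,ds\le m(y)/6$. For $|z_1|\le1.5$, therefore,
\[
R\le\frac{0.0012/6}{0.02\,\phi(1.5)}<0.078,
\]
and so $\lfdr>0.92$. The model is invariant under $z\mapsto-z$ and under exchanging the coordinates. Thus $\lfdr(z)<0.92$ forces both $|z_k|>1.5$, and in that region the lfdr decreases in each $|z_k|$. \qed

\end{document}
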